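# Kernel and Distance based Two Sample Tests Detect All Log-Concave Alternatives in High Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

The Gaussian kernel Maximum Mean Discrepancy (gMMD) and the Euclidean Energy Distance (eED) give two sample tests that are consistent against every alternative in fixed dimension. In high dimensions their power is understood when the distributions are assumed to differ in a low order moment. We ask: *do these tests keep their power over a full nonparametric class, when all we know is that the two distributions are far apart?*

We answer this for the class of all log-concave distributions on $\mathbb R^d$ with bounded covariance. The separation is $W_2(P,Q)\ge\varepsilon\sqrt d$, a fixed transport cost per coordinate. We assume no smoothness, strong convexity, independence structure or moment discrepancy.

- (a) The usual permutation tests based on eED, and on gMMD with the median heuristic, detect every such alternative from a number of samples that is quasi-polynomial in $d$. With the recent dimension-free bound on log-concave Poincaré constants, $\exp(C_\varepsilon\log^2d)$ samples suffice.
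- (b) The reason is that Gaussian noise cannot hide the difference between two log-concave laws. In particular, moments of polylogarithmic degree determine a log-concave law up to $\varepsilon\sqrt d$ in $W_2$.
- (c) Exponential tails are the borderline. With tails $e^{-|x|^a}$ for any $a<1$, gMMD can be exponentially small in $d$ at the same separation.

The proof combines a Carleman-type inequality for relative Fisher information along the heat flow with a covering of the region where a smoothed log-concave potential is flat.

## 1 Introduction

We observe independent samples $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_n\sim Q$ in $\mathbb R^d$ and test $H_0:P=Q$. Ramdas, Reddi, Póczos, Singh and Wasserman (2015) distinguish mean difference alternatives (MDA) from general difference alternatives (GDA). They showed that gMMD and eED, which are designed for GDA, lose no power against MDA in high dimensions. The power against GDA itself, and lower bounds for that problem, remained open.

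Any answer needs a class of distributions and a notion of distance. We study
$$H_0:P=Q\qquad\text{vs}\qquad H_1:\ P,Q\text{ log-concave},\quad W_2(P,Q)\ge\varepsilon\sqrt d ,$$
where $W_2$ is the quadratic Wasserstein distance and both covariances are at most the identity.

**Remark 1.** The alternative says that every coupling of $P$ and $Q$ moves the coordinates by at least $\varepsilon$ in root mean square. This condition refers to no kernel and no moment. For comparison, two independent draws from an isotropic law are about $\sqrt{2d}$ apart.

There is a reason to expect failure. At the usual bandwidth, gMMD discounts moments of order $j$ by a factor like $d^{-j/2}$. Unless $n$ is enormous, the test therefore sees only low order moments. We prove that, for log-concave laws, every macroscopic difference leaves a trace in those moments.

**Paper Outline.** Section 2 recalls the tests and earlier work. Section 3 lists the questions we address. Section 4 states the main theorems, Section 5 gives lower bounds, and Section 6 discusses computation. The main proofs are in Section 7.

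**Notation.** We write $\mu_P,\Sigma_P,\varphi_P$ for the mean, covariance and characteristic function of $P$, and $\delta=\mu_P-\mu_Q$. The symbol $|\cdot|$ is the Euclidean (Hilbert–Schmidt) norm of a vector or tensor. For a matrix, $\|\cdot\|$ is the operator norm. We put $P_s=P*N(0,s\,\mathrm{Id})$. Unless stated otherwise, $C,c>0$ depend only on the constants $\varepsilon,\Lambda$ of Section 4, and $d$ is sufficiently large in terms of them.

## 2 Kernel/Distance-based GDA tests

**The statistics.** Let $g_\gamma(x,y)=\exp(-|x-y|^2/\gamma^2)$, and let $X,X'\sim P$ and $Y,Y'\sim Q$ be independent. The discrepancy of Gretton et al. (2012) is
$$\mathrm{gMMD}^2_\gamma=\mathbb Eg_\gamma(X,X')+\mathbb Eg_\gamma(Y,Y')-2\mathbb Eg_\gamma(X,Y)=\mathbb E|\varphi_P(\xi)-\varphi_Q(\xi)|^2,\tag{1}$$
where $\xi\sim N(0,2\gamma^{-2}\mathrm{Id})$. The distance of Baringhaus and Franz (2004) and Székely and Rizzo (2004) is
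$$\mathrm{eED}=2\mathbb E|X-Y|-\mathbb E|X-X'|-\mathbb E|Y-Y'|=\pi^{-1/2}\int_0^\infty\mathrm{gMMD}_\gamma^2\,d\gamma .\tag{2}$$

The test statistic $T$ is (1) or (2) evaluated at the two empirical measures. The median heuristic takes $\gamma$ to be the median pairwise distance in the pooled sample. We compute $T^{(1)},\dots,T^{(B)}$ from $B\ge2/\alpha$ random relabelings, and reject if $1+\#\{b:T^{(b)}\ge T\}\le\alpha(B+1)$. These tests have level $\alpha$ for every $n$ and every $P=Q$.

**Power in high dimensions.** After Ramdas et al. (2015), Zhu and Shao (2021) showed that these tests can be inconsistent when means and variances agree and $n$ is small relative to $d$. Gao and Shao (2023) and Yan and Zhang (2023) proved central limit theorems and related the order of a detectable moment difference to the growth of $n$ with $d$. In these results a discrepancy in moments, or in the MMD itself, is a hypothesis.

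**Power against strong metrics.** Li and Yuan (2024) and Schrab et al. (2023) obtain minimax rates over Sobolev balls in fixed dimension. Vayer and Gribonval (2023) bound Wasserstein distances by powers of kernel norms. The exponents in these results deteriorate with $d$, so the sample sizes they give are exponential in $d$.

**Related analysis.** Bizeul and Klartag (2025) study polynomial approximation under a single log-concave measure. Our problem involves two measures, which may be mutually singular. Klartag and Putterman (2023) proved that $\|\mathbb E[f(X)\mid X+\sqrt sZ]\|_{L^2}$ is log-convex in $s$ when $X$ is log-concave and $Z$ is Gaussian. Their computation is our starting point.

Log-convexity with lower order terms goes back to Agmon and Nirenberg (1967). Exponential weights with time-dependent slope come from Escauriaza, Seregin and Šverák (2003) and Escauriaza, Kenig, Ponce and Vega (2008). We also use the stochastic localization of Eldan (2013).

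## 3 Open Questions and Summary of Results

**Q1.** What is the power of gMMD and eED against GDA in high dimensions?

*Explanation [Q1].* This is the first question of Ramdas et al. (2015), who proposed to approach it one moment at a time. That approach does not say whether two given distributions differ in any moment that the tests can see.

*Result [Q1].* Theorems 1 and 2 give a guarantee that is uniform over all separated log-concave pairs. To our knowledge, it is the first subexponential guarantee for these tests over this class.

**Q2.** Does the guarantee require a tuned bandwidth, or favor one of the two tests?

*Explanation [Q2].* In fixed dimension, optimal rates against smooth alternatives use a bandwidth that shrinks with $n$.

*Result [Q2].* The same bound holds for eED, for the median heuristic, and for every bandwidth that is larger by at most a polynomial factor.

**Q3.** How large is the class over which such a result can hold?

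*Explanation [Q3].* Exponential tails are close to the threshold at which moments stop determining a law on the line.

*Result [Q3].* Section 5 shows that Theorem 1 fails for slightly heavier tails. It also shows that the constant in its exponent must grow at least like $\exp(c\varepsilon^{-1/3})$.

**Q4.** How much computation is needed?

*Explanation [Q4].* A small sample size is of limited use if the test must search over all log-concave laws.

*Result [Q4].* Section 6 shows that even the linear-time gMMD test solves the problem, in quasi-polynomial total time.

## 4 Adaptivity of gMMD and eED to log-concave alternatives

Fix $\varepsilon\in(0,1]$ and $\Lambda\ge1$.

**[A1] Model.** $P$ and $Q$ are log-concave, with $\Sigma_P,\Sigma_Q\preceq\mathrm{Id}$.

**Remark 2.** The covariance bound fixes the units. The class contains Gaussians, Laplace products, uniform laws on convex bodies, and their linear images and convolutions, after scaling.

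**[A2] Separation.** $W_2(P,Q)\ge\varepsilon\sqrt d$.

**[A3] Bandwidth.** $d/\Lambda\le\gamma^2\le d^\Lambda(d+|\delta|^2)$.

**[A4] Spread.** $\mathrm{Tr}\,\Sigma_P+\mathrm{Tr}\,\Sigma_Q\ge d/\Lambda$.

**Remark 3.** We use [A4] only to show that the median heuristic satisfies [A3].

Let $\psi=\psi_d\ge1$ be the least constant such that $\mathrm{Var}_\mu f\le\psi\|\Sigma_\mu\|\,\mathbb E_\mu|\nabla f|^2$ for all log-concave $\mu$ on $\mathbb R^d$ and all locally Lipschitz $f$. Klartag (2023) proved that $\psi_d=O(\log d)$. The recent preprint of Balasubramanian and Kasiviswanathan (2026) gives $\psi_d=O(1)$, which is the Kannan–Lovász–Simonovits conjecture. Our bounds are stated in terms of $\psi$, so they are quasi-polynomial by the first result alone.

**Theorem 1.** *Under [A1], [A2] and [A3],*
$$\mathrm{gMMD}_\gamma(P,Q)\ \ge\ \exp\left(-C\psi^C\log^2d\right).$$

**Theorem 2.** *Assume [A1] and [A2], let $\alpha,\beta\in(0,1)$, and suppose that*
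$$n\ \ge\ \alpha^{-1}\beta^{-2}\exp\left(C\psi^C\log^2d\right).$$
*Then each of the following permutation tests has power at least $1-\beta$:*

- *the eED test;*
- *the gMMD test with a fixed bandwidth satisfying [A3];*
- *under [A4], the gMMD test with the median heuristic.*

Both theorems rest on a reverse data processing inequality.

**Theorem 3.** *Assume [A1], [A2] and $|\delta|^2\le\Lambda d$. For every $1\le S\le d^\Lambda$,*
$$\mathrm{KL}(P_S\,\|\,Q_S)\ \ge\ \exp\left(-C\psi^C\log^2d\right).$$

**Remark 4.** We do not know whether $\log^2d$ can be replaced by $\log d$, which would make the sample size polynomial. We have not optimized the dependence of $C$ on $\varepsilon$, and the value given by the proof is very large.

### 4.1 The Special Case of Matching Moments

**Corollary 1.** *If $P,Q$ satisfy [A1] and have the same moments up to degree $C\psi^C\log d$, then $W_2(P,Q)<\varepsilon\sqrt d$.*

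*Proof.* Center both laws, and suppose that their moments agree up to degree $j\le d$. Taylor's theorem and fact (F1) of Section 7 give $|\varphi_P(\xi)-\varphi_Q(\xi)|\le(C|\xi|)^{j+1}$. For $\gamma=d$ we have $\mathbb E|\xi|^{2j+2}\le(6/d)^{j+1}$ in (1), so $\mathrm{gMMD}_\gamma\le d^{-j/4}$. For $j$ as in the statement, Theorem 1 then excludes [A2]. ∎

## 5 Lower Bounds

The following examples show how far Theorem 1 could be improved. They concern the population discrepancy and are not minimax bounds over all tests. Both use products $P=f_1^{\otimes d}$ and $Q=f_2^{\otimes d}$, for which $W_2^2(P,Q)=d\,W_2^2(f_1,f_2)$.

**Proposition 1.** *For every $a\in(0,1)$ there are $\varepsilon>0$ and densities $f_1,f_2$ with variance at most one and tails $O(e^{-|x|^a})$, such that [A2] holds and $\mathrm{gMMD}_\gamma^2\le8d\,e^{-\gamma^2/4}$ for all $d$ and $\gamma$.*

*Proof.* There is a nonzero real function $r$ with $|r(x)|\le e^{-|x|^a}$ whose Fourier transform vanishes on $[-1,1]$ (Ingham, 1934). Take $f_1,f_2$ proportional to $e^{-|x|^a}\pm r(x)$, and contract the line so that their variances are at most one. Then $\varphi_P(\xi)=\varphi_Q(\xi)$ whenever $\max_i|\xi_i|\le1$. In (1), the complementary event has probability at most $2de^{-\gamma^2/4}$. ∎

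At the scale of the median heuristic, $\gamma^2\asymp d$, this bound is exponentially small.

**Proposition 2.** *There is an absolute $c>0$ with the following property. For all small $\varepsilon$ and all sufficiently large $d$, some pair satisfying [A1] and [A2] has $\mathrm{gMMD}_\gamma\le d^{-\exp(c\varepsilon^{-1/3})}$ for all $\gamma^2\ge d/\Lambda$.*

*Proof.* Let $k\ge4$ be even and put $\omega=10\log k$. Let $r$ be the real function with Fourier transform
$$\hat r(\xi)=\tanh^k(\xi/10)\left(e^{-(\xi-\omega)^2}+e^{-(\xi+\omega)^2}\right).$$
Since $|\tanh(\xi/10)|\le1$ for $|\mathrm{Im}\,\xi|\le3$, a contour shift gives $|r^{(j)}(x)|\le C\omega^je^{-3|x|}$ for $j\le2$, with $C$ absolute.

Let $f_1=1/(\pi\cosh x)$, so that $(\log f_1)''\le-e^{-2|x|}$. Let $f_2=f_1+c'\omega^{-2}r$. The function $c'\omega^{-2}r/f_1$ and its first two derivatives are bounded by $Cc'e^{-2|x|}$. Hence $f_2$ is a log-concave density when $c'$ is a small absolute constant.

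Testing against $e^{i\omega x}$ gives $W_2(f_1,f_2)\ge c'\omega^{-3}\hat r(\omega)\ge c''(\log k)^{-3}$. Both variances equal $\pi^2/4$, and we rescale by $1/2$. Finally, $|\varphi_P(\xi)-\varphi_Q(\xi)|\le C\sum_i|\xi_i|^k$, so $\mathrm{gMMD}_\gamma\le C_k\,d\,\gamma^{-k}$. Take $\log k\asymp\varepsilon^{-1/3}$. ∎

With $\psi_d=O(1)$, the worst case value of $\log(1/\mathrm{gMMD})$ therefore lies between $\log d$ and $\log^2d$, up to factors depending on $\varepsilon$.

## 6 Computation-Statistics Tradeoffs

The linear-time statistic of Gretton et al. (2012) averages $n/2$ independent terms in $[-2,2]$, each with mean $\mathrm{gMMD}_\gamma^2$. Take $\gamma^2=d$, and reject when the average exceeds $4\sqrt{\log(1/\alpha)/n}$. By Hoeffding's inequality, this test has level $\alpha$, and it has power $1-\beta$ once
$$\sqrt n\ \mathrm{gMMD}_\gamma^2\ge4\sqrt{\log(1/\alpha)}+4\sqrt{\log(1/\beta)}.$$
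Theorem 1 gives the following.

**Corollary 2.** *Under [A1], $P=Q$ can be distinguished from [A2] with error probabilities $\alpha$ and $\beta$, in one pass over the data and in time $\log(1/\alpha\beta)\exp(C\psi^C\log^2d)$.*

The linear-time test may lose a power of the sample size relative to the quadratic-time test. On the scale of our bound, this affects only the constant $C$.

## 7 Proofs of Theorems 1, 2 and 3

We use five standard facts. For (F1) and (F2), see Brazitikos et al. (2014) and Klartag and Lehec (2025). For (F4) and (F5), see Ledoux (1996) and Ledoux and Talagrand (1991).

**(F1)** If $\xi$ is a linear functional or the norm of a log-concave vector, then $\|\xi\|_{L^q}\le C(q/k)\|\xi\|_{L^k}$ for $q\ge k\ge1$, with $C$ absolute. Consequently there are absolute constants $c_0\in(0,1)$ and $C_0$ with the following property. If $\mu$ is centered and log-concave, $\Sigma_\mu\preceq2\,\mathrm{Id}$ and $|v|\le c_0$, then $\mathbb E_\mu e^{4v\cdot X}\le2$, and the tilt of $\mu$ by $e^{v\cdot x}$ has covariance at most $C_0\,\mathrm{Id}$.

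**(F2)** For log-concave $P$ and $t>0$, the probability measure $P_{t,\theta}\propto e^{\theta\cdot x-t|x|^2/2}P(dx)$ has covariance at most $\mathrm{Id}/t$.

**(F3)** Let $M_r=\sum_l\int_0^rT_l\,dW_l$ be a $d_1\times d_2$ matrix martingale driven by Brownian motion. Suppose that $\|\sum_lT_lT_l^\top\|$ and $\|\sum_lT_l^\top T_l\|$ are at most $\sigma^2$. Then
$$\Pr\Big(\sup_{r\le t}\|M_r\|\ge x\Big)\le(d_1+d_2)e^{-x^2/(2\sigma^2t)}.$$
This follows from Itô's formula for the trace exponential of the symmetric dilation of $M_r$.

**(F4)** (Sudakov) A set $\mathcal Z\subset\mathbb R^d$ with Gaussian width $\mathsf w=\mathbb E\sup_{z\in\mathcal Z}z\cdot Z$ contains an $\iota$-net of size at most $\exp(C\mathsf w^2/\iota^2)$, with $C$ absolute.

**(F5)** (Borell) Let $\mathcal G$ be a set of Brownian paths of probability at least $1/2$. With probability at least $1-e^{-x}$, we have $W=W^0+\eta$ with $W^0\in\mathcal G$, $\eta_0=0$ and $\int|\dot\eta|^2\le2x$.

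**The heat flow.** In Steps (i)–(iii), assume [A1], $P\ne Q$, $\mu_P=0$ and $|\delta|^2\le\Lambda d$. Let $p,q$ be the densities of $P_s,Q_s$, and let $X_s=X+\sqrt sZ\sim P_s$. Put $V=-\log p$, and let $m(y),A(y)$ be the mean and covariance of $P_{1/s,\,y/s}$. Then
$$\nabla V=\frac{y-m}s,\qquad H:=\nabla^2V=\frac1s\Big(\mathrm{Id}-\frac As\Big),\qquad0\preceq H\preceq\frac{\mathrm{Id}}s .$$
The same bounds hold for $H_Q=-\nabla^2\log q$. Inner products and norms of functions are taken in $L^2(p)$. Define
$$w=\nabla\log\frac pq,\qquad I=\|w\|^2,\qquad J=\|\nabla w\|^2,\qquad R=\frac JI,\qquad h=\log\frac dI,\qquad\zeta(y)=\frac{y+m(y)}s .$$
Thus $I(s)>0$ is the relative Fisher information.

Since $\nabla w=H_Q-H$, we have $|\nabla w|^2\le d/s^2$. Each score is $1/s$-Lipschitz and has mean zero under its own law. Hence $|w(y)|\le C(|y|+\sqrt{d(1+s)})/s$, and
$$\|w(\cdot+sa)\|_{L^4(p)}^2\le Cd\,(1+s^{-2})\qquad\text{for }|a|\le1.\tag{3}$$

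Let $L=\Delta-\nabla V\cdot\nabla$, which is symmetric in $L^2(p)$, and let $D=\partial_s+\frac12\nabla V\cdot\nabla$. The heat equation reads $\partial_sp+\mathrm{div}(p\nabla V/2)=0$. Therefore $\frac d{ds}\int fp=\int(Df)p$. Also, $pf$ solves the heat equation exactly when $Df=\frac12Lf$.

From $\partial_sV=\frac12\Delta V-\frac12|\nabla V|^2$ and its analogue for $q$, we obtain
$$D\log\frac pq=\tfrac12L\log\frac pq-\tfrac12|w|^2,\qquad Dw=\tfrac12Lw-H_Qw.\tag{4}$$
In particular, $\frac d{ds}\mathrm{KL}(P_s\|Q_s)=-I/2$.

**Plan.** We will see that $R$ is almost nonincreasing, so $I$ decays at worst like $e^{-Rs}$. To do better, we must show that $R$ tends to zero. Curvature $H\gtrsim1/s$ forces $R$ down. However, $V$ can be flat on a set of probability $e^{-cs}$, and this set could carry all of $I$.

Step (ii) shows that the flat set is essentially covered by a few half-spaces. Step (i) shows that $R$ also falls whenever one of these half-spaces carries much of $I$. Step (iii) combines the two.

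### Step (i): A weighted convexity inequality

**Lemma 1.** *(a) We have $R\le h'\le R+2/s$ and*
$$R'\le\frac2{s^2}-\frac{\|Lw+Rw\|^2}{2I}-\frac{\langle H\nabla w,\nabla w\rangle}I.\tag{5}$$
*In particular, $I$ and $\tilde R:=R+2/s$ are nonincreasing.*

*(b) Let $1\le r<s<T$ and $|a_0|\le c_0$. Put $\vartheta=(s-r)/(T-r)$ and $a=(1-\vartheta)a_0$. Then, at time $s$,*
$$\int|w|^2e^{s\,a\cdot\zeta}\,p\ \le\ Cd\,(T/r)^4\exp\left(5|a_0|^2T-\vartheta h(T)\right).$$

*Proof.* Regard $a=a(s)$ as an affine function of $s$, with constant derivative $b$. Part (a) is the case $a\equiv0$. Define
$$G(y)=M(y)\,w(y+sa),\qquad M(y)=e^{a\cdot y+s|a|^2/2}\,\frac{p(y+sa)}{p(y)}.$$
The bounds on $H$ give
$$e^{a\cdot m}\le M\le e^{a\cdot m+s|a|^2/2}.\tag{6}$$

The derivatives of $V$ and $\log q$ of order at least two are bounded in $y$, by (F1) and (F2). So $G$ and its derivatives are bounded by polynomials times $e^{a\cdot m}$, locally uniformly in $s$. By Jensen's inequality and (F1),
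$$\mathbb Ee^{4a\cdot m(X_s)}\le\mathbb Ee^{4a\cdot X}\le2 .$$
This justifies the differentiations and integrations by parts below.

*The equation for $G$.* By (4), $U=pw$ solves $\partial_sU=\frac12\Delta U-H_QU$. For fixed $a$, the map $U\mapsto e^{a\cdot y+s|a|^2/2}U(y+sa)$ commutes with $\partial_s-\frac12\Delta$. The derivative of the image $pG$ with respect to $a$ is $(y+s\nabla)(pG)=p\,(m+s\nabla)G$.

Put $\mathsf B=H_Q(y+sa)$ and $z=(y+m)/2$. We obtain
$$DG=\mathcal SG+\mathcal AG-\mathsf BG,\qquad\mathcal S=\tfrac12L+b\cdot z,\qquad\mathcal A=s\left(b\cdot\nabla-\tfrac12b\cdot\nabla V\right).$$
Here $\mathcal S$ is symmetric, $\mathcal A$ is antisymmetric, and $0\preceq\mathsf B\preceq\mathrm{Id}/s$.

*The frequency.* Let $\Phi=\|G\|^2$, $\mathcal E=\langle\mathcal SG,G\rangle$ and $\nu=\mathcal E/\Phi$. Then
$$(\log\Phi)'=2\nu-2\langle\mathsf BG,G\rangle/\Phi\ \in\ [2\nu-2/s,\ 2\nu].\tag{7}$$
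We have $\mathcal E=-\frac12\|\nabla G\|^2+\langle(b\cdot z)G,G\rangle$ and $D\nabla G=\nabla DG-\frac12H\nabla G$. Therefore
$$\mathcal E'=2\langle\mathcal SG,DG\rangle+\tfrac12\langle H\nabla G,\nabla G\rangle+\langle D(b\cdot z)G,G\rangle .$$

Write $\Gamma=\langle G,(Hb)\cdot\nabla G\rangle$. Three terms involve $b$.

- Since $\nabla\mathcal AG=\mathcal A\nabla G-\frac s2(Hb)G$, we have $\langle LG,\mathcal AG\rangle=s\Gamma/2$.
- Since $0\preceq\nabla z\preceq\mathrm{Id}$, we have $2\langle(b\cdot z)G,\mathcal AG\rangle=-s\int|G|^2\,b^\top(\nabla z)b\;p\ge-s|b|^2\Phi$.
- Since $pm$ solves the heat equation, $Dm=\frac12Lm$. Also $Dy=-\frac12Ly$. Thus $Dz=-\frac s4L\nabla V$, and $\langle D(b\cdot z)G,G\rangle=s\Gamma/2$.

By Cauchy–Schwarz and $H\preceq\mathrm{Id}/s$,
$$s\Gamma\ge-\tfrac12\langle H\nabla G,\nabla G\rangle-\tfrac s2|b|^2\Phi .$$
Moreover, with $G^\perp=(\mathcal S-\nu)G$,
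$$2\langle\mathcal SG,\mathcal SG-\mathsf BG\rangle-\nu\Phi'=2\|G^\perp\|^2-2\langle G^\perp,\mathsf BG\rangle\ge\|G^\perp\|^2-\Phi/s^2 .$$
Since $\nu'=(\mathcal E'-\nu\Phi')/\Phi$, these estimates give
$$\nu'\ge-s^{-2}-2s|b|^2.\tag{8}$$

When $a\equiv0$, we have $G=w$ and $\nu=-R/2$, and the three terms above vanish. Keeping the curvature term and $\|G^\perp\|^2$ then gives (5). Together with (7), this proves (a).

*Proof of (b).* By (8), the function $\int_r^s2\nu-2\log s+2T|b|^2(s-r)^2$ is convex on $[r,T]$. With (7), this yields
$$\log\Phi(s)\le(1-\vartheta)\log\Phi(r)+\vartheta\log\Phi(T)+4\log(T/r)+2|a_0|^2T.$$
At the endpoints, $\Phi(T)=de^{-h(T)}$, while (3) and (6) give $\Phi(r)\le Cd\,e^{r|a_0|^2}$.

Finally, substitute $y'=y+sa$. By (6) and the fact that $m$ is 1-Lipschitz,
$$M(y)^2p(y)\ge e^{a\cdot(m(y)+y)}p(y')\ge e^{a\cdot(m(y')+y')-2s|a|^2}p(y').$$
Thus $\Phi(s)\ge e^{-2s|a|^2}\int|w|^2e^{s\,a\cdot\zeta}p$, which proves (b). ∎

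### Step (ii): Covering the flat region

Let $\kappa_j$ denote the $j$-th cumulant tensor. For $i<j$, let $\|\kappa_j\|_{(i)}$ be its operator norm as a map from tensors of order $i$ to tensors of order $j-i$.

**Lemma 2.** *If $\mu$ is log-concave and $\Sigma_\mu\preceq2\,\mathrm{Id}$, then $\|\kappa_j\|_{(i)}\le C_j\psi^{j/2}$ for $i\in\{1,2\}$ and $j>i$.*

*Proof.* We use the familiar device of iterating the Poincaré inequality on Appell polynomials. Center $\mu$, and put
$$\mathsf H_l(x)=\nabla_\theta^l\left[e^{\theta\cdot x}/\mathbb Ee^{\theta\cdot X}\right]_{\theta=0}.$$
For a symmetric tensor $T$ of order $l\ge1$, the polynomial $\langle T,\mathsf H_l\rangle$ has mean zero. Its partial derivatives are $l\langle T(e_i),\mathsf H_{l-1}\rangle$. By induction, $\|\langle T,\mathsf H_l\rangle\|_{L^2}\le l!\,(2\psi)^{l/2}|T|$.

Let $\mu_\theta$ be the tilt of $\mu$ by $e^{\theta\cdot x}$. For any polynomial $f$,
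$$\left|\langle T,\nabla_\theta^l\mathbb E_{\mu_\theta}f\rangle_{\theta=0}\right|=|\mathbb Ef\langle T,\mathsf H_l\rangle|\le l!\,(2\psi)^{l/2}|T|\sqrt{\mathrm{Var}f}.$$
Linear $f$ gives the claim for $i=1$.

For $i=2$, take $f=x^\top Nx$ with $N$ symmetric, so that $\mathrm{Var}f\le16\psi|N|^2$. The derivative above equals
$$\langle\kappa_{l+2},N\otimes T\rangle+\sum_{e=1}^{l-1}\binom le\langle N,(\kappa_{e+1}\otimes\kappa_{l-e+1})T\rangle,$$
where $\kappa_{e+1}$ is viewed as a map from tensors of order $e$ to vectors. The case $i=1$ bounds the sum by $C_l\psi^{(l+2)/2}|N||T|$. ∎

Put $K_0=c_0^2/8$.

**Lemma 3.** *For each $K\ge1$ there are $\tau\in(0,c_0)$ and $C_K$, depending only on $K$, and a set $\mathcal U$ of unit vectors with $\log|\mathcal U|\le C_K\psi^{C_K}\log d$, such that for all $s\ge C_K\psi^{C_K}\log d$:*

*(a) $\Pr(\|A(X_s)\|>C_0)\le e^{-K_0s}$;*

*(b) $\Pr\left(\|A(X_s)\|>C_K\ \text{ and }\ \max_{u\in\mathcal U}u\cdot\zeta(X_s)\le\tau\right)\le e^{-Ks}$.*

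*Proof.* In this proof, constants depend only on $K$. Let $t=1/s$. Let $m(r,\theta)$ and $\kappa_j(r,\theta)$ be the mean and cumulants of $P_{r,\theta}$, and write $\kappa_j=\kappa_j(0,0)$. Set
$$M=2(\sqrt{2K}+c_0)K/K_0 .$$
We will choose an even integer $k$ large in terms of $M$, and then $\iota,\tau$ small in terms of $M$ and $k$.

*The net.* For $3\le j\le k$, let $\mathcal Z_j=\{\kappa_j(u,\dots,u,\cdot):|u|=1\}$. By (F1), its elements have norm at most $C$. Its Gaussian width is at most $\mathbb E\|\sum_lZ_l\kappa_j(e_l,\cdot)\|$, where each slice is viewed as a $d\times d^{j-2}$ matrix. The two variance parameters in (F3) are $\|\kappa_j\|_{(1)}^2$ and $\|\kappa_j\|_{(2)}^2$. By Lemma 2, the width is at most $C\psi^{k/2}\sqrt{\log d}$.

Take an $\iota$-net of each $\mathcal Z_j$ from (F4). Let $\mathcal U$ consist of the normalized nonzero net points, their negatives, and $\pm e_1$. Its size is as claimed. If $|v|\le M$ and $\max_{u\in\mathcal U}u\cdot v\le2\tau$, then
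$$|\kappa_j(v,\dots,v)|\le M^{j-1}(\iota M+C\tau)\qquad(3\le j\le k).\tag{9}$$

*Typical paths.* For a Brownian motion $W$, let
$$\theta_r=W_r+\int_0^rm(r',\theta_{r'})\,dr'.$$
This equation has a unique solution for each continuous path. The variable $\theta_t$ has the law of $tX_s$ (Eldan, 2013; Klartag and Lehec, 2025). In this variable, $A=\kappa_2(t,\theta)$ and $\zeta=\theta+t\,m(t,\theta)$.

The log-Laplace transform $\Psi(r,\theta)=\log\int e^{\theta\cdot x-r|x|^2/2}dP$ satisfies $\partial_r\Psi=-\frac12(\Delta\Psi+|\nabla\Psi|^2)$. So Itô's formula along $(r,\theta_r)$ gives
$$d\kappa_j(u^{\otimes j})=\kappa_{j+1}(u^{\otimes j},dW)-\frac12\sum_{i=1}^{j-1}\binom ji\kappa_{i+1}(u^{\otimes i},\cdot)\cdot\kappa_{j-i+1}(u^{\otimes(j-i)},\cdot)\,dr .$$

Stop the process when $\|\kappa_2(r,\theta_r)\|$ reaches 2. Until then, Lemma 2 bounds the drift uniformly in unit $u$. It also allows us to apply (F3) to the martingale part, viewed as a $d\times d^{j-1}$ matrix. With probability at least $3/4$, up to the minimum of $t$ and the stopping time,
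$$\max_{2\le j\le k}\ \sup_{|u|=1}\left|(\kappa_j(r,\theta_r)-\kappa_j)(u^{\otimes j})\right|\le C\psi^k\left(t+\sqrt{t\log d}\right)\le\iota .\tag{10}$$
Since $\iota<1$, the case $j=2$ shows that on this event the process has not stopped by time $t$.

Next, $u\cdot\zeta(X_s)=t\,u\cdot(X+m(X_s)+\sqrt sZ)$. By (F1) and Jensen's inequality, this exceeds $\tau$ in absolute value with probability at most $Ce^{-c\tau^2s}$. A union bound gives $\max_{u\in\mathcal U}|u\cdot\zeta|\le\tau$ with probability at least $3/4$.

Let $\mathcal G$ be the set of paths with both properties. It has probability at least $1/2$.

*Rare paths.* By (F5), outside an event of probability $e^{-Ks}$, we have $W=W^0+\eta$ with $W^0\in\mathcal G$ and $|\eta_r|\le\sqrt{2Ksr}$. Let $\theta^0$ be the solution driven by $W^0$, and put $y_r=\theta_r-\theta_r^0$. Then
$$y_r=\eta_r+\int_0^r\left[m(r',\theta^0_{r'}+y_{r'})-m(r',\theta^0_{r'})\right]dr'.$$
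By (F1) and (10), the integrand is at most $C_0|y_{r'}|$ in norm while $|y_{r'}|\le c_0$. By (F2), it is always at most $|y_{r'}|/r'$.

Up to time $r_0=tK_0/K$ we have $|\eta_r|\le c_0/2$. Since $C_0t<1/2$, it follows that $|y_r|\le c_0$ up to that time. On $[r_0,t]$, Grönwall's inequality gives
$$|y_t|\le(\sqrt{2K}+c_0)\,t/r_0=M/2 .$$

If we apply (F5) with $K_0$ in place of $K$, then $r_0=t$ and $|y_t|\le c_0$. Together with (F1), this proves (a).

*Proof of (b).* Suppose in addition that $\max_{u\in\mathcal U}u\cdot\zeta(\theta_t)\le\tau$. The map $\theta\mapsto\zeta$ has derivative between $\mathrm{Id}$ and $2\,\mathrm{Id}$. So $v=\zeta(\theta_t)-\zeta(\theta_t^0)$ has norm at most $M$ and satisfies (9).

Let $\xi$ be the centered version of $v\cdot X$ under $P_{t,\theta_t^0}$. Its variance is at most $2M^2$. By (9) and (10), its cumulants of orders $3,\dots,k$ are as small as we wish, given suitable $\iota$ and $\tau$. We can therefore arrange that $\|\xi\|_{L^k}\le2M\sqrt k$.

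By (F1), $\|\xi\|_{L^q}\le C'Mq/\sqrt k$ for all $q\ge k$, with $C'$ absolute. Choose $k$ so that this is at most $q/(4e)$. Summing the exponential series gives $\mathbb Ee^{2|\xi|}\le C$. By Cauchy–Schwarz and (F1),
$$\|\kappa_2(t,\theta_t^0+\rho v)\|\le C\qquad\text{for }0\le\rho\le1 .$$

It follows that $|\zeta(\theta_t^0+v)-\zeta(\theta_t)|=t\,|m(t,\theta^0_t+v)-m(t,\theta^0_t)|\le Ct$. Since $\nabla\zeta\succeq\mathrm{Id}$, we get $|\theta_t^0+v-\theta_t|\le Ct$. A last application of (F1), to a rescaling of $P_{t,\theta_t^0+v}$, gives $\|\kappa_2(t,\theta_t)\|\le C$. ∎

### Step (iii): The decay of relative Fisher information

**Proposition 3.** *Let $R_0\ge1$ and $s_0=R_0^{-2}$. For all sufficiently large $C_1$, depending on $R_0$ and $\Lambda$, the following holds with $s_1=C_1\psi^{C_1}\log d$. If $h(s_*)\le R_0s_*$ for some $s_*\in[s_0,s_1]$, then*
$$h(s)\le C(s_1+\log s)\log s\qquad\text{for all }s\ge2 .$$
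*Here $C$ depends only on $R_0$ and $\Lambda$.*

*Proof.* By (3), $h(s_*/2)\ge-C$. On $[s_*/2,s_*]$, Lemma 1(a) gives $h'\ge R(s_*)-2/s_0$. Hence $R(s_*)\le C$. Since $h'\le\tilde R$ and $\tilde R$ is nonincreasing, there is $K\ge1$, independent of $s_1$, such that
$$\tilde R(s)\le K\quad\text{and}\quad h(s)\le Ks\qquad(s\ge s_1).\tag{11}$$
Apply Lemma 3 with this $K$. Put
$$\eta=\tau/160,\qquad\omega=\eta\tau/128,\qquad\ell=\max(8,K/\omega).$$

*Claim.* Let $r\ge s_1$ and $T=\ell r$. If $R\ge K_0/4$ on $[r,T]$, then $\tilde R(r)-\tilde R(T)\ge\min(\omega,K_0/32)$.

To prove this, define the cutoff
$$\chi=\min\left\{1,\ \tfrac2\tau\left(\max_{u\in\mathcal U}u\cdot\zeta-\tfrac\tau2\right)_+\right\},$$
which satisfies $|\nabla\chi|\le4/(\tau s)$. There are two cases.

*Case 1: $\|\chi w\|^2\le I/4$ for all $s\in[T/4,T/2]$.* Write $x=\|Lw+Rw\|/\sqrt I$. Integration by parts gives
$$\int\chi|\nabla w|^2p\le\|\chi w\|\,\|Lw\|+\frac4{\tau s}\sqrt{IJ}\le\left(\frac{x+R}2+\frac Cs\right)I .$$
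Where $\chi<1$, Lemma 3(b) gives $H\succeq\mathrm{Id}/(2s)$ outside a set of probability $e^{-Ks}$. By (11), that set contributes at most $de^{-Ks}/s^2\le I/s^2$ to $J$. Hence
$$\frac{\langle H\nabla w,\nabla w\rangle}I\ge\frac1{2s}\left(\frac R2-\frac x2-\frac Cs\right).$$
By (5),
$$\tilde R'\le-\frac{x^2}2+\frac x{4s}-\frac R{4s}+\frac C{s^2}\le-\frac R{4s}+\frac{C'}{s^2}.$$
Integrating over $[T/4,T/2]$ gives a decrease of at least $K_0/32$.

*Case 2: $\|\chi w\|^2>I/4$ for some $s\in[T/4,T/2]$.* Then some $u\in\mathcal U$ satisfies
$$\int_{\{u\cdot\zeta>\tau/2\}}|w|^2p\ge\frac I{4|\mathcal U|}.$$
Apply Lemma 1(b) with $a_0=\eta u$. Since $1-\vartheta\ge1/2$, we have $s\,a\cdot\zeta\ge\eta\tau T/16$ on this set. Therefore
$$h(s)-\vartheta h(T)\ge\left(\frac{\eta\tau}{16}-5\eta^2\right)T-\log|\mathcal U|-C\ge3\omega T .$$
The last inequality holds because the bracket equals $4\omega$ and $C_1$ is large.

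On the other hand, $\tilde R(T)-2/r\le h'\le\tilde R(r)$ on $[r,T]$, and $-C\le h(r)\le Kr\le\omega T$. So
$$h(s)-\vartheta h(T)\le\omega T+C+T\left(\tilde R(r)-\tilde R(T)\right).$$
Comparing the two bounds proves the claim.

*Conclusion.* Apply the claim to consecutive windows starting at $s_1$. By (11), its hypothesis must fail within a bounded number of windows. So $R(s_2)<K_0/4$ for some $s_2\in[s_1,Cs_1]$. After $s_2$ we have $h'\le K_0/2$. Hence
$$h(s)\le K_0s\qquad\text{for }s\ge s_3:=2Ks_2/K_0 .$$

In this range, the exceptional set of Lemma 3(a) contributes at most $de^{-K_0s}/s^2\le I/s^2$ to $J$. Off that set, $H\succeq s^{-1}(1-C_0/s)\,\mathrm{Id}$. By (5) and (11),
$$(sR)'\le R+\frac2s-\left(1-\frac{C_0}s\right)\left(R-\frac1{s^2}\right)\le\frac Cs .$$
Thus $sR(s)\le C(s_1+\log s)$ for $s\ge s_3$. Integrating $h'\le R+2/s$ gives the result for these $s$. For smaller $s$, use the monotonicity of $h$. ∎

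### 7.1 Proof of Theorem 3

Translate so that $\mu_P=0$. Take $R_0=4/\varepsilon$, and take $C_1\ge2\Lambda+4$ in Proposition 3. Suppose that
$$\mathrm{KL}(P_S\|Q_S)<\exp(-C\psi^C\log^2d)$$
for a sufficiently large $C$. Since $I$ is nonincreasing and $\frac d{ds}\mathrm{KL}=-I/2$, we have $I(2S)\le2\,\mathrm{KL}(P_S\|Q_S)$.

The conclusion of Proposition 3 then fails at $s=2S$, so its hypothesis fails too. That is, $I(s)<de^{-R_0s}$ on $[s_0,s_1]$. By monotonicity, $I(s)\le d^{-2\Lambda-3}$ for $s\ge s_1$. Consequently
$$\frac12\int_{s_0}^S\sqrt I\,ds\le\frac{\sqrt d}{R_0}+1 .$$

We now use the flow argument of Otto and Villani (2000). The Lipschitz vector fields $-\frac12\nabla\log p$ and $-\frac12\nabla\log q$ transport $P_s$ and $Q_s$, respectively. Run both flows backward from an optimal coupling at time $S$, and call the trajectories $x_s$ and $y_s$. The second field is monotone, so
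$$-\frac d{ds}|x_s-y_s|\le\frac12|w(x_s)| .$$
Minkowski's inequality gives
$$W_2(P_{s_0},Q_{s_0})\le W_2(P_S,Q_S)+\frac{\sqrt d}{R_0}+1 .$$

By Cauchy–Schwarz, (F1) and Pinsker's inequality,
$$W_2^2(P_S,Q_S)\le2\int|y|^2|p-q|\le CdS\,\mathrm{KL}(P_S\|Q_S)^{1/4}\le1 .$$
Finally, $W_2(P,P_{s_0})\le\sqrt d/R_0$, and likewise for $Q$. Thus $W_2(P,Q)\le\frac34\varepsilon\sqrt d+2$, which contradicts [A2]. ∎

### 7.2 Proof of Theorem 1

Translate so that $\mu_P=0$.

*Distant means.* Suppose that $|\delta|^2\ge8d$. The function $g_\gamma(0,\cdot)$ has unit RKHS norm. Jensen's inequality for $P$, and (F1) for $Q$ in the direction of $\delta$, give
$$\mathrm{gMMD}_\gamma\ge\mathbb Eg_\gamma(0,X)-\mathbb Eg_\gamma(0,Y)\ge e^{-d/\gamma^2}-e^{-|\delta|^2/(4\gamma^2)}-Ce^{-c\sqrt d}.$$
By [A3], this is at least $e^{-\Lambda}(1-e^{-|\delta|^2/(8\gamma^2)})-Ce^{-c\sqrt d}\ge cd^{-\Lambda}$, which suffices.

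*Nearby means.* Now let $|\delta|^2\le8d$, so that $\gamma^2\le9d^{\Lambda+1}$. Define $\rho\in(0,1)$ and $\lambda$ by
$$\frac2{\gamma^2}=\frac{\rho^2}{1-\rho^4},\qquad\lambda=\frac{\rho^2}{1+\rho^2}\le\frac{2\Lambda}d .$$
Let $\tilde P=Z_P^{-1}e^{-\lambda|x|^2/2}P$ be normalized to have mass one, and define $\tilde Q$ in the same way. Jensen's inequality gives $Z_P,Z_Q\ge e^{-9\Lambda}$. So $\tilde P$ and $\tilde Q$ are log-concave, with covariances at most $C\,\mathrm{Id}$ and second moments at most $Cd$.

The Poincaré inequality gives $\|d\tilde P/dP-1\|_{L^2(P)}\le C\sqrt{\psi/d}$. Hence
$$W_2^2(P,\tilde P)\le2\int|x|^2\,|d\tilde P-dP|\le C\sqrt{\psi d}=o(d),$$
and likewise for $Q$. Thus $W_2(\tilde P,\tilde Q)\ge\varepsilon\sqrt d/2$.

Let $\mathcal N$ be the standard Gaussian measure. Let $\mathsf M_\rho(x,\cdot)$ be the density of $N(\rho x,(1-\rho^2)\mathrm{Id})$ with respect to $\mathcal N$, that is,
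$$\mathsf M_\rho(x,y)=(1-\rho^2)^{-d/2}\exp\left(-\frac{\rho^2|x|^2-2\rho\,x\cdot y+\rho^2|y|^2}{2(1-\rho^2)}\right).$$
The semigroup property gives $\int\mathsf M_\rho(x,y)\mathsf M_\rho(x',y)\,d\mathcal N(y)=\mathsf M_{\rho^2}(x,x')$. Comparing exponents,
$$g_\gamma(x,x')=(1-\rho^4)^{d/2}\,e^{-\lambda(|x|^2+|x'|^2)/2}\,\mathsf M_{\rho^2}(x,x').$$
Put $f_P=\int\mathsf M_\rho(x,\cdot)\,d\tilde P(x)$, and similarly $f_Q$. Then
$$\|Z_Pf_P-Z_Qf_Q\|_{L^2(\mathcal N)}=(1-\rho^4)^{-d/4}\,\mathrm{gMMD}_\gamma\le2\,\mathrm{gMMD}_\gamma .$$

The bound $\mathsf M_\rho\le(1-\rho^2)^{-d/2}e^{|y|^2/2}$ and Jensen's inequality give $|\log f_P|+|\log f_Q|\le C(d+|y|^2)$. Up to a dilation, $f_P\mathcal N$ is $\tilde P_S$ with $S=\rho^{-2}-1\in[\gamma^2/2-1,\ \gamma^2/2]$. Therefore
$$Z_P\,\mathrm{KL}(\tilde P_S\|\tilde Q_S)+Z_Q\,\mathrm{KL}(\tilde Q_S\|\tilde P_S)=\int(Z_Pf_P-Z_Qf_Q)\log\frac{f_P}{f_Q}\,d\mathcal N\le Cd\;\mathrm{gMMD}_\gamma .$$
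Theorem 3, applied to $\tilde P$ and $\tilde Q$ after rescaling by a constant, finishes the proof. ∎

### 7.3 Proof of Theorem 2

Let $\Delta$ be the bound of Theorem 1 with $8\Lambda$ in place of $\Lambda$. It suffices to treat $n\ge C\alpha^{-1}\beta^{-2}\Delta^{-4}$.

*The observed statistic.* Consider the empirical distribution functions of the distances $|X_i-X_j|$, $|Y_i-Y_j|$ and $|X_i-Y_j|$. Up to a diagonal term of order $1/n$, each is an average of empirical distribution functions of $\lfloor n/2\rfloor$ independent distances. By the Dvoretzky–Kiefer–Wolfowitz inequality, each has expected uniform error at most $C/\sqrt n$. So with probability at least $1-\beta/2$, all three errors are at most $\Delta^2/100$.

The kernel is a monotone function of distance with values in $[0,1]$. On this event, the empirical statistic $T_\gamma$ is therefore within $\Delta^2/2$ of $\mathrm{gMMD}_\gamma^2$ for all $\gamma$ simultaneously. In particular, $T_\gamma\ge\Delta^2/2$ for every bandwidth satisfying [A3] with $8\Lambda$.

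*The median heuristic.* On the same event, the pooled distances follow the mixture of the three distance laws with weights $\frac14,\frac14,\frac12$, up to uniform error $1/50$. The mean square of this mixture is at most $2d+|\delta|^2$. By Markov's inequality, the squared median is at most $8(d+|\delta|^2)$.

By [A4], we may assume that $\mathrm{Tr}\,\Sigma_P\ge d/(2\Lambda)$. Then $|X-X'|$ and $|X-Y|$ have second moment at least $d/(2\Lambda)$ and variance at most $2\psi$. Each exceeds $\sqrt{d/(8\Lambda)}$ with probability at least $0.9$. These two laws have total weight $3/4$, so the squared median is at least $d/(8\Lambda)$. The median heuristic thus satisfies [A3] with $8\Lambda$.

*The permuted statistics.* Balanced random signs satisfy $\mathbb E\sigma_i\sigma_j=-1/(2n-1)$ for $i\ne j$. The bandwidth does not depend on the labels. Hence $T^{(b)}\ge0$ and $\mathbb E[T^{(b)}\mid\text{data}]\le2/n$.

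Two applications of Markov's inequality give
$$\Pr\left(\#\{b:T^{(b)}\ge\Delta^2/2\}>\alpha B/2\right)\le\frac8{\alpha n\Delta^2}\le\frac\beta2 .$$
Since $1+\alpha B/2\le\alpha(B+1)$, the gMMD test rejects with probability at least $1-\beta$.

*The energy distance.* Put $\gamma_0^2=d+|\delta|^2$. Restricting the integral in (2) to $[\gamma_0,2\gamma_0]$ shows that the observed statistic is at least $\gamma_0\Delta^2/(2\sqrt\pi)$ on the event above. Each permuted statistic is nonnegative. Its conditional mean is $2/n$ times the average pooled distance, so its mean is at most $2\sqrt2\,\gamma_0/n$. The same application of Markov's inequality completes the proof. ∎
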